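\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\e{\varepsilon}
\def\Fs{\mathcal{F}^s}

\begin{document}
\title{A short proof of the topological classification\\ of Anosov maps on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Gu and Shi: the stable Lyapunov
exponents of periodic points form a complete invariant of topological conjugacy for
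homotopic non-invertible Anosov maps of the $2$-torus. The proof covers irreducible maps
with one-dimensional stable bundle in every dimension, and it recovers the smoothness of
the conjugacy along stable leaves. It takes place on the solenoid of the linear part, and
uses bounded distortion, the intermediate value theorem and Baire's theorem in place of
accessibility, smooth holonomies and invariant measures.
\end{abstract}

\section{Introduction}

Two self-maps $f,g$ of a closed manifold $M$ will be called \textit{topologically conjugate}
when $h\circ f=g\circ h$ for some homeomorphism $h$ of $M$ in the homotopy class of the
identity. For the two classical families of hyperbolic maps of a torus, this relation is
decided by homotopy. An expanding map of $\TT^d$ is conjugate to its linear part by a theorem
of Shub \cite{Shub}, and so is an Anosov diffeomorphism, by work of Franks \cite{Franks} and
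Manning \cite{Manning}. Ma\~n\'e and Pugh placed both families inside a larger one.

\begin{definition}[\cite{MP}]
An \textit{Anosov map} is a local diffeomorphism $f$ of $M$ whose derivative preserves and
uniformly contracts a continuous subbundle $E^s_f$, and uniformly expands $TM/E^s_f$.
\end{definition}

The endomorphism $\left[\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right]$ of $\TT^2$ is an
example which is neither invertible nor expanding. Such maps are never structurally stable
\cite{MP,Prz}, so their classification requires an invariant finer than the homotopy class.

We write $\mathcal N^r(\TT^d)$ for the non-invertible $C^r$ Anosov maps of $\TT^d$, and
$\mathcal N^r_1(\TT^d)$ for those with $\dim E^s_f=1$. The stable foliation is $\Fs_f$, and
$\lambda^s_f(a)$ is the Lyapunov exponent along $E^s_f$ of a periodic point $a$.

\subsection{The classification theorem}

Our purpose is to give a simpler proof of the following result.

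\begin{theorem}[Gu--Shi \cite{GS}]\label{thm main}
For $r>1$, two homotopic maps $f,g\in\mathcal N^r(\TT^2)$ are topologically conjugate exactly
when their stable Lyapunov exponents agree at corresponding periodic points.
\end{theorem}

\begin{remark}
As in \cite{GS}, the correspondence comes from a \textit{leaf conjugacy}. This is a
homeomorphism $\kappa$, homotopic to the identity, which carries $\Fs_f$ to $\Fs_g$ and
satisfies $\kappa(f(a))\in\Fs_g(g(\kappa(a)))$ for all $a$. A periodic stable leaf is
contracted by its return map and so contains exactly one periodic point. Thus $\kappa$
determines a bijection $\kappa^P:{\rm Per}(f)\to{\rm Per}(g)$. The condition in the theorem
is that, for some leaf conjugacy $\kappa$,
\begin{equation}\label{eq data}
\lambda^s_f(a)=\lambda^s_g(\kappa^P(a)),\qquad\forall a\in{\rm Per}(f).
\end{equation}
A topological conjugacy $h$ is itself a leaf conjugacy, and $h^P$ is the restriction of $h$.
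\end{remark}

\begin{corollary}[Gu--Shi \cite{GS}]\label{cor main}
For $r>1$, a topological conjugacy between two maps in $\mathcal N^r(\TT^2)$ restricts to a
$C^r$ map on every stable leaf.
\end{corollary}

\begin{remark}
We prove both statements in the full generality of \cite{GS}, that is, for irreducible maps
in $\mathcal N^r_1(\TT^d)$; see Theorem \ref{thm d}. The smooth classification by Jacobians,
which is a separate theorem of \cite{GS}, is not discussed here.
\end{remark}

\subsection{Earlier proofs and the present one}

The case where $g$ is linear is due to An, Gan, Gu and Shi \cite{AGGS}, and was extended to
nilmanifolds by Gu and Li \cite{GL}. To obtain \eqref{eq data} from a conjugacy, Gu and Shi
prove a dichotomy: either $f$ has an invariant unstable bundle, or any two points are joined
by a chain of unstable manifolds. In the first case they invoke \cite{AGGS}, which rests on
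the exponential density of preimages. In the second they transport derivatives by $C^1$
holonomies. The recent generalization by Gu and Xia \cite{GX} keeps this division into two
cases. For the converse, \cite{GS} shows that the conjugacy between the lifts is Lipschitz
along stable leaves, proves it differentiable by a measure construction and a Hopf argument
modelled on \cite{GG}, and concludes by means of affine structures on the leaves.

We work on the solenoid $\Sigma$ of the linear part. Each of $f,g$ is a factor of $\Sigma$,
and so defines a length on its stable lines and a partition of it into fibres. The theorem
says that the two partitions coincide exactly when the two lengths are comparable. There
are three points in the proof.
\begin{itemize}
\item The two families of fibre translations agree somewhere on every stable line and on
every unstable leaf (Lemma \ref{lem meet}). This one lemma serves both implications, and it
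removes the dichotomy.
\item Under \eqref{eq data}, taking the best constant in an inequality between the two
lengths shows at once that one has a continuous density with respect to the other
(Proposition \ref{prop density}).
\item Given a conjugacy, bisection produces one point where the two lengths are comparable at
all scales (Claim \ref{claim chord}). Boundedness of Birkhoff sums then spreads from this
point to all of $\Sigma$.
\end{itemize}

\begin{remark}
Several ideas are borrowed. The solenoidal point of view is that of Aoki and Hiraide
\cite{AH}. The estimate \eqref{eq D}, and the use of dense linear preimages, come from
\cite{AGGS}. Our proof of sufficiency follows the outline of \cite{GS} (Livschitz theorem,
then differentiability, then an order argument), and Lemma \ref{lem meet} is a reworking of
the order argument there. Spreading a pointwise property along unstable leaves is also an idea
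of \cite{GS}. The best-constant argument is the familiar uniqueness argument of
Perron--Frobenius theory, the bisection is the simplest case of L\'evy's chord theorem
\cite{Levy}, and the passage from $C^1$ to $C^r$ is de la Llave's \cite{Llave}. No result of
\cite{GS} or \cite{AGGS} is assumed.
\end{remark}

\noindent{\bf Organization of this paper:}
Section \ref{sec 2} sets up the solenoid and reduces the classification to two statements
about it. Section \ref{sec 3} constructs the conjugacy from the periodic data. Section
\ref{sec 4} proves the converse and the smoothness along stable leaves.

\section{Anosov maps and their linear model}\label{sec 2}

\subsection{Background on Anosov maps}

Let $f$ be a $C^r$ Anosov map of $\TT^d$ with $r>1$. Let $\pi:\RR^d\to\TT^d$ be the
projection, $F$ a lift of $f$, and $A$ the integer matrix for which $F(x+n)=F(x)+An$ for
$n\in\ZZ^d$. We quote the following classical facts. The first two are standard hyperbolic
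theory \cite{KH}, applied to the Anosov diffeomorphism $F$; see \cite{MP,Prz,QXZ}. The third
is \cite[Theorem 8.1.1, Propositions 8.2.1 and 8.4.2]{AH}.

\begin{proposition}\label{prop classical}
\begin{enumerate}
\item The bundle $E^s_f$ is H\"older continuous and tangent to an invariant foliation $\Fs_f$
with uniformly $C^r$ leaves. The lifted leaf through $x\in\RR^d$ consists of the points $y$
with $|F^ky-F^kx|\to0$ as $k\to+\infty$.
\item There are $C,\delta_0>0$ and $\theta\in(0,1)$ such that, if
$d(f^ja,f^jb)\le\delta\le\delta_0$ for $0\le j\le k$, then
$d(f^ja,f^jb)\le C\delta\,\theta^{\min(j,k-j)}$ for the same $j$.
\item The matrix $A$ is hyperbolic. There is a unique homeomorphism $H_F$ of $\RR^d$ at
bounded distance from the identity with $H_F\circ F=A\circ H_F$. Both $H_F$ and $H_F^{-1}$
are uniformly continuous.
\end{enumerate}
\end{proposition}

Let $\RR^d=L^s\oplus L^u$ be the hyperbolic splitting of $A$. By the first and third items,
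$H_F$ sends the lifted stable leaves to the translates of $L^s$. The map $f$ is called
\textit{irreducible} if the characteristic polynomial of $A$ is irreducible over $\QQ$.

From now on $f,g\in\mathcal N^r_1(\TT^d)$ are homotopic and irreducible, with lifts $F,G$.
Thus $|\det A|\ge2$ and $L^s=\RR v$, where $|v|=1$, $Av=\lambda v$ and $0<|\lambda|<1$. We
shall use the following observation, for $A$ and for its transpose.
\begin{itemize}
\item[$(*)$] A nonzero subgroup $\Lambda\subset\QQ^d$ with $A\Lambda=\Lambda$ spans $\QQ^d$
and is not contained in $\ZZ^d$.
\end{itemize}
Indeed it spans by irreducibility, and $A$ cannot map a lattice onto itself since
$|\det A|\ge 2$.

\subsection{Conjugacies on the solenoid}

The inverse limit
\[
\Sigma=\big\{(x_i)\in(\TT^d)^{\ZZ}\ :\ Ax_i=x_{i+1}\big\}
\]
is a compact abelian group, on which $A$ acts as an automorphism. We give it a translation
invariant metric. Put $\pi_0(x)=x_0$ and $N=\ker\pi_0$, so that $A^mN=\{x:x_{-m}=0\}$. The
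homomorphism $x\mapsto(\pi A^ix)_i$ from $\RR^d$ to $\Sigma$ has kernel
$\bigcap_mA^m\ZZ^d$, which is trivial by $(*)$. We use it to regard $\RR^d$ as a subgroup of
$\Sigma$. The norm $|\cdot|$ and the balls $B_\delta$ about $0$ are always the Euclidean ones.
Directly from the definitions,
\[
\Sigma=\RR^d+A^mN,\qquad \RR^d\cap A^mN=A^m\ZZ^d,
\]
and the sets $B_\delta+A^mN$ $(\delta>0,\ m\ge0)$ form a basis of neighbourhoods of $0$.
In particular $\RR^d$ is dense in $\Sigma$, $\ZZ^d$ is dense in $N$, and $A^kn\to0$ for every
$n\in N$.

\begin{lemma}\label{lem dense}
The subgroups $L^s$, $L^u$ and $\bigcup_{k\ge0}A^{-k}N$ are dense in $\Sigma$.
\end{lemma}

\begin{proof}
A character of $\Sigma$ factors through one coordinate, so its restriction to $\RR^d$ is
$e^{2\pi i\langle\xi,\cdot\rangle}$ with $\xi\in\QQ^d$. If $\Gamma$ is one of the three
subgroups, the $\xi$ of the characters trivial on $\Gamma$ form a group $\Lambda$ with
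$A^{T}\Lambda=\Lambda$. In the first two cases $\Lambda$ is orthogonal to $\Gamma$, and in
the third $\Lambda\subset\ZZ^d$. By $(*)$, $\Lambda=0$.
\end{proof}

By compactness, for each $\e>0$, all translates of a large ball in $L^s$ or $L^u$ are
$\e$-dense in $\Sigma$, and so are all cosets of $A^{-k}N$ for large $k$. The statement about
$L^u$ shows that $A$ is topologically mixing on $\Sigma$, so it has a dense forward orbit.

A \textit{line} will mean a coset $x+L^s\subset\Sigma$, parametrized and oriented by
$t\mapsto x+tv$. An \textit{arc} is a compact nondegenerate segment $I$ of a line, and $|I|$
is its length in the parameter $t$.

\begin{proposition}\label{prop model}
The map $\pi\circ H_F^{-1}$ extends to a continuous surjection $p_f:\Sigma\to\TT^d$, and there
is a continuous action $(T^f_n)_{n\in N}$ of $N$ on $\Sigma$, with the following properties.
\begin{enumerate}
\item $p_f\circ A=f\circ p_f$ and $A\circ T^f_n=T^f_{An}\circ A$. The orbits of the action
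are the fibres of $p_f$.
\item $T^f_nx=x+n+e_f(x,n)v$ with $e_f:\Sigma\times N\to\RR$ continuous, and $T^f_n$ maps
each line onto a line by an increasing homeomorphism.
\item $p_f$ maps each line homeomorphically onto a leaf of $\Fs_f$, with its leaf topology.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H=H_F$. The function $D(x,n)=H(x+n)-H(x)-n$ is bounded on $\RR^d\times\ZZ^d$ and
satisfies $AD(x,n)=D(Fx,An)$. Hence
\begin{equation}\label{eq D}
D(x,n)\in L^s,\qquad\text{and}\qquad |D(x,n)|\le C|\lambda|^m\quad\text{if } n\in A^m\ZZ^d .
\end{equation}
Put $u=H-{\rm Id}$ and $w=H^{-1}-{\rm Id}$. For $y=H(x)$ we have
\[
u(x+n)-u(x)=D(x,n),\qquad w(y+n)-w(y)=H^{-1}(y+n)-H^{-1}\big(y+n+D(x,n)\big).
\]
By \eqref{eq D} and the uniform continuity of $H^{\pm1}$, the functions $u,w$ are uniformly
continuous for the metric of $\Sigma$. They extend to continuous maps $\Sigma\to\RR^d$, and
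then ${\rm Id}+u$ and ${\rm Id}+w$ extend $H$ and $H^{-1}$ to mutually inverse homeomorphisms
of $\Sigma$. Define
\[
p_f=\pi_0\circ H^{-1},\qquad T^f_nx=H(H^{-1}x+n).
\]
The orbits are clearly the fibres. The two identities in the first item hold for $x\in\RR^d$
and $n\in\ZZ^d$, hence always. With $y=H^{-1}x$ we have $T^f_nx-x-n=u(y+n)-u(y)$, which lies in
$L^s$ by \eqref{eq D} and density. This defines $e_f$. On a line, $T^f_n$ reads
$t\mapsto t+e_f(x+tv,n)$. This map is continuous, injective and at bounded distance from the
identity, so it is an increasing homeomorphism. The third item is clear for lines in $\RR^d$.
Every other line is the image of one of these by some $T^f_n$, since $p_f(\RR^d)=\TT^d$.
\end{proof}

The same construction applies to $g$, and to the linear map, for which $T^A_nx=x+n$. The next
lemma compares any two of these actions.

\begin{lemma}\label{lem meet}
For all $n\in N$ and $x\in\Sigma$, the maps $T^f_n$ and $T^g_n$ agree at some point of $x+L^s$
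and at some point of $x+L^u$.
\end{lemma}

\begin{proof}
Write $y\preceq y'$ if $y'=y+tv$ with $t\ge0$, and let
\[
Q=\{n\in N:\ e_g(\cdot,n)\le e_f(\cdot,n)\}=\{n\in N:\ T^g_ny\preceq T^f_ny\ \text{ for all }y\}.
\]
This set is closed, and it is a semigroup because the actions preserve $\preceq$. A closed
subsemigroup of a compact group is a group. So for $n\in Q$ we have
$T^g_{-n}T^f_ny\preceq T^f_{-n}T^f_ny=y$, that is, $T^f_ny\preceq T^g_ny$. Thus
$e_f(\cdot,n)-e_g(\cdot,n)$ vanishes identically if it is nonnegative, and by symmetry also if
it is nonpositive. Otherwise it takes both signs, and then it has a zero on every dense
connected subset of $\Sigma$. Lemma \ref{lem dense} finishes the proof.
\end{proof}

\subsection{Distortion and the Livschitz theorem}

For an arc $I$, let $\mu_f(I)$ be the length of the curve $p_f(I)$. This defines on each line
a non-atomic measure of full support. The number $\mu_f([x,x+tv])$ is continuous in $(x,t)$,
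because $p_f$ and $E^s_f$ are continuous. Put
\[
\phi_f(x)=\log\big\|Df|_{E^s_f(p_fx)}\big\|,\qquad \psi=\phi_g-\phi_f,\qquad
S_k\phi=\sum_{j=0}^{k-1}\phi\circ A^j .
\]
By Proposition \ref{prop model} and the chain rule,
\begin{equation}\label{eq mu}
\mu_f(T^f_nI)=\mu_f(I),\qquad \mu_f(A^kI)=\int_Ie^{S_k\phi_f}\,d\mu_f,
\end{equation}
and likewise for $g$. We need only one regularity property of these functions, known as the
Walters condition (see \cite{Bousch}).

\begin{lemma}\label{lem dist}
Let $\phi$ be one of $\phi_f,\phi_g,\psi$, and let $x\in\Sigma$ and $k\ge0$ be arbitrary.
\begin{enumerate}
\item For each $\e>0$ there is a neighbourhood $V$ of $0$, independent of $x$ and $k$, such
that $|S_k\phi(x+z)-S_k\phi(x)|\le\e$ whenever $z,Az,\dots,A^kz\in V$.
\item For each $R>0$ there is $C_R$, independent of $x$ and $k$, such that
$|S_k\phi(x+z)-S_k\phi(x)|\le C_R$ whenever $z\in\RR^d$ and $|A^jz|\le R$ for $0\le j\le k$.
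In particular $S_k\phi$ varies by at most $C_R$ on an arc of length $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat $\phi_f$. If $V$ is small, the $f$-orbits of $p_f(x)$ and $p_f(x+z)$
stay $\delta$-close up to time $k$. By the first two items of Proposition \ref{prop classical},
the difference of the sums is at most $C'\delta^\alpha$, where $\alpha$ is a H\"older exponent
of $\log\|Df|_{E^s_f}\|$. For the second item, cut $z$ into $M$ equal parts, with $M$ depending
only on $R$, and apply the first item with $\e=1$.
\end{proof}

Livschitz's classical argument \cite[Theorem 19.2.1]{KH} is particularly short on $\Sigma$,
where orbits are closed by linear algebra.

\begin{proposition}\label{prop Liv}
Suppose that
\begin{equation}\label{eq per}
S_k\psi(x)=0\quad\text{whenever }A^kx=x .
\end{equation}
Then $\psi=U\circ A-U$ for a continuous function $U:\Sigma\to\RR$.
\end{proposition}

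\begin{proof}
Suppose $k\ge1$ and $A^kx-x=w^s+w^u+n$, with $w^{s}\in L^{s}$ and $w^u\in L^u$ of norm at most
$\delta$ and $n\in A^mN$. Set
\[
z=\sum_{j\ge0}A^{jk}(w^s+n)-\sum_{j\ge1}A^{-jk}w^u .
\]
Then $z-A^kz=A^kx-x$, so $x+z$ is fixed by $A^k$. Moreover $A^iz\in B_{C\delta}+A^mN$ for
$0\le i\le k$, with $C$ depending only on $A$. By \eqref{eq per} and Lemma \ref{lem dist},
$S_k\psi(x)$ is therefore small, uniformly in $k$ and $x$, when $A^kx$ is close to $x$. Now
take $y$ with dense forward orbit and put $U(A^ky)=S_k\psi(y)$. We have just shown that $U$ is
uniformly continuous on this orbit. Its extension to $\Sigma$ solves the equation.
\end{proof}

\subsection{The classification in any dimension}

Here is the general form of the results stated in the Introduction.

\begin{theorem}\label{thm d}
Let $r>1$, and let $f,g\in\mathcal N^r_1(\TT^d)$ be irreducible and homotopic.
\begin{enumerate}
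\item If a leaf conjugacy $\kappa$ satisfies \eqref{eq data}, then there is a topological
conjugacy $h$ from $f$ to $g$, and $h(a)\in\Fs_g(\kappa(a))$ for all $a\in\TT^d$.
\item Every topological conjugacy $h$ from $f$ to $g$ satisfies
$\lambda^s_f(a)=\lambda^s_g(h(a))$ for all $a\in{\rm Per}(f)$, and is $C^r$ along the stable
leaves.
\end{enumerate}
\end{theorem}

Theorem \ref{thm main} and Corollary \ref{cor main} follow. Indeed, let $d=2$. If $A$ is
expanding, then the stable bundles are trivial, the condition on exponents is empty, and both
maps are conjugate to $A$ by \cite{Shub}. Otherwise $A$ has exactly one eigenvalue $\lambda$
with $0<|\lambda|<1$. It is not an integer, so $A$ is irreducible.

We shall deduce Theorem \ref{thm d} from two statements about $\Sigma$, proved in Sections
\ref{sec 3} and \ref{sec 4} respectively.

\begin{theorem}\label{thm suff}
If \eqref{eq per} holds, then $p_g=h\circ p_f$ for a topological conjugacy $h$.
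\end{theorem}

\begin{theorem}\label{thm nec}
If $p_g=h\circ p_f$ for a topological conjugacy $h$, then
$\sup_{k}\|S_k\psi\|_{C^0}<\infty$, and $h$ is $C^r$ along the stable leaves.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm d}]
In each part we have only to choose the lift $G$ correctly.

For the second item, take a lift $\tilde h$ of $h$ and put $G=\tilde hF\tilde h^{-1}$.
Uniqueness in Proposition \ref{prop classical} gives $H_F=H_G\tilde h$, whence $p_g=hp_f$, and
Theorem \ref{thm nec} applies. If $a=p_f(x)$ is periodic, then
$\lambda^s_g(h(a))-\lambda^s_f(a)=\lim_k\frac1kS_k\psi(x)=0$.

For the first item, take a lift $\tilde\kappa$ of $\kappa$. Let $\Pi$ be the projection to
$L^u$ along $L^s$, and put $\ell_F=\Pi H_F$ and $\ell_G=\Pi H_G$. The level sets of $\ell_G$
are the lifted stable leaves of $g$, and $\ell_G(x+n)=\ell_G(x)+\Pi n$ by \eqref{eq D}. As
$\kappa$ is a leaf conjugacy, the continuous map $\ell_G\tilde\kappa F-\ell_GG\tilde\kappa$
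takes values in the countable set $\Pi\ZZ^d$, so it is a constant $\Pi n_0$. After replacing
$G$ by $G+n_0$, the points $\tilde\kappa Fx$ and $G\tilde\kappa x$ always lie on the same leaf.
Then $\Delta=\ell_G\tilde\kappa-\ell_F$ is a bounded map to $L^u$ with
$\Delta\circ F=A\Delta$, so $\Delta=0$. This means that
\begin{equation}\label{eq kappa}
p_g(x)\in\Fs_g\big(\kappa(p_fx)\big)
\end{equation}
for $x\in\RR^d$. Any $x\in\Sigma$ equals $T^f_ny$ with $y\in\RR^d$. It lies on the line through
$T^g_ny$, so $p_fx=p_fy$ and $p_gx\in\Fs_g(p_gy)$, and \eqref{eq kappa} holds for $x$ too.
If $x$ is periodic, so are $p_fx$ and $p_gx$, and \eqref{eq kappa} gives
$p_gx=\kappa^P(p_fx)$. Hence \eqref{eq data} implies \eqref{eq per}. Theorem \ref{thm suff}
provides $h$, and $h(a)\in\Fs_g(\kappa(a))$ by \eqref{eq kappa}.
\end{proof}

\section{Equal exponents give a conjugacy on $\TT^d$}\label{sec 3}

In this section we assume \eqref{eq per} and prove Theorem \ref{thm suff}. We first compare the
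two lengths.

\begin{proposition}\label{prop density}
There is a continuous $U:\Sigma\to\RR$ with $\psi=U\circ A-U$ such that $\mu_g=e^U\mu_f$ on
every line.
\end{proposition}

\begin{proof}
Take $U$ from Proposition \ref{prop Liv}, and define
\[
m=e^U\mu_f,\qquad c=\inf_I\frac{\mu_g(I)}{m(I)}\ge0,\qquad \nu=\mu_g-c\,m,
\]
the infimum being over all arcs in $\Sigma$. Then $\nu$ is a nonnegative measure on each line.
By \eqref{eq mu} and the equation for $U$, the measures $m$ and $\mu_g$ have the same Jacobian
under $A$. Therefore
\begin{equation}\label{eq nu}
m(A^kJ)=\int_Je^{S_k\phi_g}\,dm,\qquad \nu(A^kJ)=\int_Je^{S_k\phi_g}\,d\nu .
\end{equation}

Suppose $\nu$ is not identically zero. The set of $x$ with $\nu([x,x+v])>0$ is then open and
nonempty, so every long enough arc meets it. Thus there is $R$ such that $\nu(J)>0$ whenever
$|J|=R$. By compactness, $\nu(J)\ge\delta m(J)$ for all such $J$ and some $\delta>0$. Put
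$\delta'=\delta e^{-C_R}$. By \eqref{eq nu} and Lemma \ref{lem dist}, $\nu(I)\ge\delta'm(I)$
for every arc $I$ of length $R|\lambda|^k$, $k\ge0$. Any arc is tiled by such arcs up to an
arbitrarily short remainder, so $\nu\ge\delta'm$. This contradicts the definition of $c$.

Hence $\mu_g=c\,m$. In particular $c>0$, and we add $\log c$ to $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm suff}]
We show that $T^f_n=T^g_n$ for each $n\in N$. Fix a line. By Lemma \ref{lem meet} it contains a
point $x$ with $T^f_nx=T^g_nx$. Let $y$ be any other point of the line and $I$ the arc between
$x$ and $y$. The arcs $I_f=T^f_nI$ and $I_g=T^g_nI$ start at the same point and in the same
direction. Their difference is the segment $J$ between $T^f_ny$ and $T^g_ny$.

Put $n_k=A^kn$. By Proposition \ref{prop model}, \eqref{eq mu} and Proposition
\ref{prop density},
\[
\mu_g(A^kI_g)=\mu_g(A^kI),\qquad
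\mu_g(A^kI_f)=\mu_g\big(T^f_{n_k}A^kI\big)=\int_{A^kI}e^{U\circ T^f_{n_k}-U}\,d\mu_g .
\]
Since $n_k\to0$, the last integrand tends uniformly to $1$. Consequently
\[
\frac{\mu_g(A^kJ)}{\mu_g(A^kI_g)}=\left|\frac{\mu_g(A^kI_f)}{\mu_g(A^kI_g)}-1\right|
\longrightarrow0 .
\]
By \eqref{eq mu} and Lemma \ref{lem dist}, the left side is at least
$e^{-C_R}\mu_g(J)/\mu_g(I_g)$, where $R=|I_f\cup I_g|$. So $J$ is a point, and
$T^f_ny=T^g_ny$.

Thus $p_f$ and $p_g$ have the same fibres. As $\Sigma$ is compact, $p_g=hp_f$ for a
homeomorphism $h$ of $\TT^d$, and $hfp_f=p_gA=ghp_f$. Finally, $h$ lifts to $H_G^{-1}H_F$, which
is at bounded distance from the identity, so $h$ is homotopic to the identity.
\end{proof}

\section{A conjugacy preserves exponents and is smooth along stable leaves}\label{sec 4}

In this section we prove Theorem \ref{thm nec}. The hypothesis $p_g=hp_f$ gives
$p_gT^f_n=p_g$. Hence $T^f_n$ preserves \textit{both} lengths, and so it preserves the ratio
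\[
q(I)=\mu_g(I)/\mu_f(I).
\]

\begin{proof}[Proof of Theorem \ref{thm nec}]
Consider the backward sums of $\psi$ and the set where they are bounded:
\[
b_k(x)=S_k\psi(A^{-k}x),\qquad K=\Big\{x\in\Sigma:\ \sup_{k\ge0}|b_k(x)|<\infty\Big\}.
\]
There is a constant $C$ such that
\begin{equation}\label{eq scale}
|\log q(I)-b_k(x)|\le C\qquad\text{whenever }x\in I,\ \ k\ge0,\ \
|\lambda|^{k+1}<|I|\le|\lambda|^k .
\end{equation}
Indeed, $J=A^{-k}I$ has length between $|\lambda|$ and $1$, so $\mu_f(J)$ and $\mu_g(J)$ lie
between two positive constants. By \eqref{eq mu} and Lemma \ref{lem dist}, $\mu_f(I)$ is within
a bounded factor of $\exp S_k\phi_f(A^{-k}x)$, and likewise for $g$.

\begin{claim}\label{claim chord}
The set $K$ is not empty.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim chord}]
For any arc $I$, the number $q(I)$ lies between the values of $q$ on the two halves of $I$.
Slide an arc of length $|I|/2$ from one half to the other. By the intermediate value theorem,
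at some position its ratio equals $q(I)$. In this way we obtain nested arcs $I_j$ with
$|I_j|=2^{-j}$ and $q(I_j)=q(I_0)$. Let $x$ be their common point. By \eqref{eq scale},
$b_k(x)$ is bounded along an infinite sequence of times $k$ with bounded gaps. Since
$|b_{k+1}-b_k|\le\|\psi\|_{C^0}$, we get $x\in K$.
\end{proof}

\begin{claim}\label{claim fibre}
If $x\in K$, then $x+N\subset K$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim fibre}]
By \eqref{eq scale}, a point lies in $K$ if and only if $\log q(I)$ stays bounded as the arcs
$I$ containing it shrink to it. So $K$ is invariant under every $T^f_n$. It is also invariant
under translation by any $z\in L^u$, because $\sup_{j\ge0}|A^{-j}z|<\infty$ and Lemma
\ref{lem dist} bounds $b_k(x+z)-b_k(x)$. Given $n\in N$, apply Lemma \ref{lem meet} to $f$ and
the linear map. It yields $z\in L^u$ with $T^f_n(x+z)=x+z+n$. Hence $x+z$, then $x+z+n$, and
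then $x+n$ belong to $K$.
\end{proof}

Fix $x\in K$. The compact set $x+N$ is covered by the closed sets $\{\sup_k|b_k|\le M\}$,
$M=1,2,\dots$. By Baire's theorem, one of them contains a coset $Y=y+A^mN$. For $k\ge j\ge0$
and $z\in A^{-k}Y$,
\[
|S_j\psi(z)|=\big|b_k(A^kz)-b_{k-j}(A^kz)\big|\le2M .
\]
The set $A^{-k}Y$ is a coset of $A^{m-k}N$, so $\bigcup_{k\ge j}A^{-k}Y$ is dense by Lemma
\ref{lem dense}. Therefore $\|S_j\psi\|_{C^0}\le2M$ for all $j$, which is the first assertion.

It remains to prove smoothness. The first assertion implies \eqref{eq per}, so
$\mu_g=e^U\mu_f$ by Proposition \ref{prop density}. Fix $x\in\Sigma$ and $a=p_f(x)$. Parametrize
$\Fs_f(a)$ and $\Fs_g(h(a))$ by arclength, with origins $a$ and $h(a)$ and with the orientations
given by the line through $x$. In these coordinates $h$ is $C^1$, and its derivative at $p_f(y)$
is $e^{U(y)}$ for $y\in x+L^s$. Since $U(A^ky)-U(A^kx)\to0$, we have
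$U(y)-U(x)=\lim_k\big(S_k\psi(x)-S_k\psi(y)\big)$. In other words,
\begin{equation}\label{eq ode}
\rho_g(h(t))\,h'(t)=h'(0)\,\rho_f(t),\qquad\text{where}\quad
\rho_f(t)=\prod_{j\ge0}\frac{\|Df|_{E^s_f(f^j(t))}\|}{\|Df|_{E^s_f(f^j(0))}\|}
\end{equation}
and $\rho_g$ is defined in the same way. These positive functions are $C^{r-1}$, by the standard
estimate in \cite[Lemma 4.3]{Llave}: $\log\|Df|_{E^s_f}\|$ is uniformly $C^{r-1}$ along leaves,
and the derivative of $f^j$ on a compact piece of leaf is exponentially small in the $C^{r-1}$
norm, so the series for $\log\rho_f$ converges in $C^{r-1}$. Their primitives $\Phi_f,\Phi_g$
vanishing at $0$ are thus $C^r$ diffeomorphisms onto their images. Integrating \eqref{eq ode}
gives $h=\Phi_g^{-1}\circ\big(h'(0)\Phi_f\big)$, which is $C^r$.
\end{proof}

\begin{remark}
The essential use of non-invertibility is the density of $\bigcup_kA^{-k}N$, which follows
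the application of Baire's theorem. For an Anosov diffeomorphism $N$ is trivial and this step
fails, as it must, since a conjugacy then need not preserve exponents.
\end{remark}

\end{document}
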